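\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\AI}{\operatorname{AInn}_0}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{property}[theo]{Property}

\title{Continuous homogeneity of the pure state space for separable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

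\begin{abstract}
Two pure states of a separable $C^*$-algebra whose GNS representations have the same kernel are conjugate under an asymptotically inner automorphism, by a theorem of Kishimoto, Ozawa and Sakai. We ask whether the automorphism can be chosen continuously when the states depend weak$^*$-continuously on a parameter and the representations contain no non-zero compact operators. We prove that it can for all separable $C^*$-algebras if the parameter space is finite-dimensional, and for $\Zs$-stable $C^*$-algebras with no restriction on the dimension. We characterize the families which are conjugate to a constant family, and show that continuous homogeneity fails, even locally, for a simple unital AH algebra. We also prove that the pure state space of every non-elementary simple separable $C^*$-algebra is homeomorphic to $\ell^2$.

\medskip
\hfill Mathematics Subject Classification: 46L30, 46L40, 57N20
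\end{abstract}

\section{Introduction}

Let $A$ be a $C^*$-algebra. We give its state space $S(A)$ and its pure state space $P(A)$ the weak$^*$ topology, and $\Aut(A)$ the topology of pointwise norm convergence. We write $\pi_\om$ for the GNS representation of a state $\om$, and $\U(A)$ for the unitary group of $A$, or of its unitization $\tilde A$ if $A$ has no unit. The automorphisms $\lim_{t\to\infty}\Ad u_t$, where $(u_t)$ is a continuous path in $\U(A)$ starting at $1$, form a group $\AI(A)$.

Kishimoto, Ozawa and Sakai \cite{KOS} proved that if $A$ is separable and $\ph,\psi\in P(A)$ satisfy $\ker\pi_\ph=\ker\pi_\psi$, then $\ph=\psi\alpha$ for some $\alpha\in\AI(A)$. Their theorem followed the work of Powers \cite{Pow} and Bratteli \cite{Br} on UHF and AF algebras, of Futamura, Kataoka and Kishimoto \cite{FKK} on AH algebras, purely infinite algebras and other classes, and of Kishimoto and Sakai \cite{KS} on nuclear algebras. These results do not say how $\alpha$ depends on the states. Continuous dependence is known within one irreducible representation, for the norm topology \cite{SMQ}. For the weak$^*$ topology, $P(A)$ was shown to be simply connected for UHF algebras in \cite{BHM}. Spiegel and Pflaum \cite{SP} proved that all its homotopy groups vanish if $A$ is non-elementary, simple, separable and of real rank zero.

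Our subject is homogeneity with a parameter. Let $X$ be a separable metrizable space. A \emph{family} over $X$ is a continuous map $x\mapsto\psi_x$ from $X$ to $P(A)$. It is \emph{essential} if no $\pi_{\psi_x}(A)$ contains a non-zero compact operator; this is automatic if $A$ is simple and non-elementary. A map $\alpha:X\to\Aut(A)$ is \emph{asymptotically inner} if there is a continuous map $u:X\times[0,\infty)\to\U(A)$ with $u(x,0)=1$ such that $\Ad u$ extends continuously to $X\times[0,\infty]$, with value $\alpha_x$ at $(x,\infty)$. In particular $\alpha$ is then continuous and takes values in $\AI(A)$. For separable $A$ we consider the following statement.
\begin{itemize}
\item[(H)] \emph{If $\ph$ and $\psi$ are essential families over $X$ with $\ker\pi_{\ph_x}=\ker\pi_{\psi_x}$ for all $x$, then there is an asymptotically inner map $\alpha:X\to\Aut(A)$ such that $\ph_x=\psi_x\alpha_x$ for all $x$.}
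\end{itemize}
The kernels may vary with $x$. When $X$ is a point, (H) is the theorem of \cite{KOS}, apart from the non-essential case, which is Kadison's transitivity. For families that case has to be excluded: for $A=M_2$ and $X=P(A)$ the conclusion would give a section of $SO(3)\to S^2$.

In Section 2 we introduce a property of families, called largeness, and prove that a family is conjugate to a given large family with the same kernels if and only if it is large itself (Theorem \ref{main}). Constant essential families are large, so this decides which families are conjugate to a constant one. The back-and-forth construction is that of \cite{FKK}. To run it with parameters we arrange that the choices are made from convex sets, and we use an estimate which is uniform in the state.

In Sections 3 and 4 we verify largeness. We obtain (H) for every separable $A$ if $\dim X<\infty$ (Theorem \ref{findim}), and for every $X$ if $A$ is $\Zs$-stable (Theorem \ref{zstable}).

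In Section 5 we show that $P(A)$ is homeomorphic to $\ell^2$ for every non-elementary simple separable $A$. This removes the real rank hypothesis from \cite{SP} and determines the topology completely. The orbit map $\Aut(A)\to P(A)$ is then always a Serre fibration, and it is a trivial bundle if $A$ is $\Zs$-stable. In Section 6 we give a simple unital AH algebra for which the orbit map has no local section. Thus (H) is false without some hypothesis on $A$ or $X$.

In Section 7 we treat finitely many families at once. We also show that Properties 2.9 and 7.1 of \cite{FKK}, verified there for particular classes, hold for all $C^*$-algebras.

\section{Homogeneity for families of pure states}

Unless stated otherwise, $A$ is separable and $X$ is separable and metrizable. For a family $\psi$ we write $(\pi_x,H_x,\Omega_x)$ for the GNS triple of $\psi_x$. A continuous map $a:X\to A_+$ is \emph{non-zero along} $\psi$ if $\pi_x(a_x)\ne0$ for all $x$.

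\begin{property}\label{large}
For every continuous map $a:X\to A_+$ which is non-zero along $\psi$, there is a continuous map $b:X\to A$ such that
$$
\psi_x(b_x^*a_xb_x)>0,\quad x\in X.
$$
\end{property}

An essential family with this property will be called \emph{large}. The notion is modelled on the purely large extensions of \cite{EK}. If $\psi$ is large and $\alpha:X\to\Aut(A)$ is continuous, then $\psi\alpha$ is large: take a $b$ for $\psi$ and $\alpha_x(a_x)$, and use $\alpha_x^{-1}(b_x)$.

Suppose that $A$ has no unit, and extend the states to $\tilde A$. An irreducible representation $\pi$ of $A$ kills $c\in\tilde A$ if and only if it kills $cA$. Hence the extension preserves essentiality and equality of kernels. A family is large for $A$ if and only if it is large for $\tilde A$. For one implication replace $a_x\in\tilde A_+$ by $a_x^{1/2}pa_x^{1/2}\le a_x$, with $p$ a strictly positive contraction in $A$; for the other replace $b_x\in\tilde A$ by $a_xb_x$. So we may and do assume that $A$ is unital in this section, except in Lemmas \ref{kap} and \ref{unif}, which hold for arbitrary $C^*$-algebras.

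Fix a dense sequence $(w_n)_{n\geq1}$ in the unit ball of $A$ with $w_1=1$. For $f\in A^*$ and $h\in A$ put
$$
|f|_w=\sum_n2^{-n}|f(w_n)|,\qquad c(h)=\sum_n2^{-n}\|[h,w_n]\|.
$$
The norm $|\cdot|_w$ defines the weak$^*$ topology on bounded sets. For vectors in a representation $\rho$ we write $\om_{\xi,\eta}(a)=\lan\rho(a)\xi,\eta\ran$ and $\om_\xi=\om_{\xi,\xi}$.

A \emph{tolerance} is a continuous function $X\to(0,\infty)$. Partitions of unity are countable and locally finite. They give the following principle.
\begin{itemize}
\item[(P)] Let $C_x$, $x\in X$, be convex subsets of a normed space. Suppose that for each $y\in X$ there is an element which lies in $C_x$ for all $x$ near $y$. Then there is a continuous map $x\mapsto c_x\in C_x$.
\end{itemize}
In particular, let $z$ be a continuous map from $X$ to a metric space and $W$ a neighbourhood of its graph. Then there is a tolerance $\delta$ such that $(x,z')\in W$ whenever $\dist(z',z_x)<\delta(x)$.

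The first lemma is a standard convexity argument, of the kind used in \cite{Arv}.

\begin{lem}\label{kap}
Let $\rho$ be a non-degenerate representation of a $C^*$-algebra $B$ on $H$, and let $T\in\rho(B)''$ be self-adjoint. There is a net $(h_\lambda)$ in $B_{sa}$ such that $\|h_\lambda\|\le\|T\|$, $\rho(h_\lambda)\to T$ strongly, and
$$
\limsup_\lambda\|[h_\lambda,a]\|\le\|[T,\rho(a)]\|,\quad a\in B.
$$
\end{lem}
\begin{proof}
Regard $\rho(B)''$ as a direct summand of $B^{**}$. Then $[T,a]\in B^{**}$ has norm $r_a=\|[T,\rho(a)]\|$. Fix $\xi_1,\dots,\xi_m\in H$ and a finite set $\F\subset B$. The elements
$$
\big((\rho(h)\xi_j-T\xi_j)_j,\ ([h,a]-d_a)_{a\in\F}\big)\in H^m\oplus B^{\F},
$$
where $h\in B_{sa}$, $\|h\|\le\|T\|$, $d_a\in B$ and $\|d_a\|\le r_a$, form a convex set. Letting $h\to T$ and $d_a\to[T,a]$ in the weak$^*$ topology of $B^{**}$, we see that $0$ is in its weak closure. Hence $0$ is in its norm closure.
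\end{proof}

In the next lemma $\G$ and $\delta$ depend neither on the representation nor on the vectors. Part (1) is needed only in Section 7.

\begin{lem}\label{unif}
Let $A$ be any $C^*$-algebra, $\F\subset A$ a finite set and $\eps>0$. There are a finite set $\G\subset A$ and $\delta>0$ such that the following holds whenever $\xi,\eta$ are unit vectors in a representation $\rho$ of $A$ with $|\om_\xi(a)-\om_\eta(a)|<\delta$ for $a\in\G$.
\begin{enumerate}
\item There is a self-adjoint operator $T$ with $\|T\|\le\pi$, $\|e^{iT}\xi-\eta\|<\eps$, and $\|[T,\rho(a)]\|<\eps$ for $a\in\F$.
\item If moreover $\xi\perp\eta$ and $|\om_{\xi,\eta}(a)|<\delta$ for $a\in\G$, there is a self-adjoint operator $T$ with $\|T\|\le2$, $T\xi=\eta$, $T\eta=\xi$, and $\|[T,\rho(a)]\|<\eps$ for $a\in\F$.
\end{enumerate}
\end{lem}
\begin{proof}
Passing to $C^*(\F)$ and adjoining a unit, we may assume that $A$ is separable and that $A$ and $\rho$ are unital. It is enough to prove (2), for every $\eps$, with $\|T\|\le1$ and with the two equalities replaced by $\|T\xi-\eta\|<\eps$ and $\|T\eta-\xi\|<\eps$. Indeed, let $E$ be the projection onto $\C\xi+\C\eta$, let $S=ESE$ exchange $\xi$ and $\eta$, and put $D=S-T$. Then $D-(1-E)D(1-E)$ has norm less than $3\eps$, and adding it to $T$ gives the equalities.

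If one of the assertions fails, there are counterexamples $(\rho_n,\xi_n,\eta_n)$ with $\om_{\xi_n}-\om_{\eta_n}\to0$ weak$^*$, and in case (2) also $\om_{\xi_n,\eta_n}\to0$. Let $(\rho,\xi,\eta)$ be their Hilbert space ultraproduct along a free ultrafilter. Let $L$ be the closure of $\rho(A)\xi+\rho(A)\eta$, and $N$ the commutant of $\rho(A)|L$. Since $\om_\xi=\om_\eta$, there is a partial isometry $v\in N$ with initial space $\ol{\rho(A)\xi}$ and $v\xi=\eta$. In case (2) its initial and final spaces are orthogonal, and we put $y=v+v^*$.

In case (1) we claim that $\eta$ is in the closure of $\U(N)\xi$. Cutting by a central projection, we may suppose that $p=v^*v$ is finite or properly infinite. If $p$ is finite, $v$ extends to a unitary. Otherwise there are projections $q_k\nearrow p$ with $p-q_k\sim p$. Then $1-q_k\sim1\sim1-vq_kv^*$, so each $vq_k$ extends to a unitary, and the claim follows. We can therefore choose $y\in N_{sa}$ with $\|y\|\le\pi$ and $\|e^{iy}\xi-\eta\|<\eps$.

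By \cite{Arv} there are finite-rank positive contractions $e_k$ on $L$ such that $e_k\to1$ strongly and $\|[e_k,\rho(a)|L]\|\to0$ for $a\in A$. For large $k$ the operator $T=e_kye_k$, extended by zero on $L^\perp$, satisfies all the required inequalities for $(\rho,\xi,\eta)$. Write $T$ in terms of finitely many orthonormal eigenvectors, and represent these by orthonormal vectors in the spaces of the $\rho_n$. This exhibits $T$ as an ultraproduct of self-adjoint operators $T_n$ with $\|T_n\|\le\|T\|$. The norm of an ultraproduct of operators is the limit of their norms. Hence some $T_n$ satisfies the required inequalities for $(\rho_n,\xi_n,\eta_n)$, a contradiction.
\end{proof}

We recall Glimm's lemma \cite[1.4.11]{BO}. If $\pi$ is a unital representation of $A$ whose range contains no non-zero compact operator, and $\sigma$ is a state vanishing on $\ker\pi$, then there is a weakly null sequence of unit vectors whose states converge to $\sigma$. These vectors can be taken orthogonal to any given finite-dimensional subspace.

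\begin{lem}\label{const}
Let $\pi$ be an irreducible representation of $A$ on $H$ whose range contains no non-zero compact operator. Let $\sigma:X\to S(A)$ be continuous with $\sigma_x(\ker\pi)=0$, and let $\delta$ be a tolerance. Then there are an orthonormal sequence $(\zeta_i)$ in $H$ and a partition of unity $(f_i)$, subordinate to any given open cover, such that $\zeta(x)=\sum_if_i(x)^{1/2}\zeta_i$ satisfies
$$
|\om_{\zeta(x)}-\sigma_x|_w<\delta(x),\quad x\in X.
$$
Moreover every constant essential family is large.
\end{lem}
\begin{proof}
Choose $(f_i)$, points $y_i$ and numbers $\delta_i>0$ such that $|\sigma_x-\sigma_{y_i}|_w<\delta_i<\delta(x)/4$ on the support of $f_i$. By Glimm's lemma choose orthonormal vectors $\zeta_i$ inductively so that
$$
|\om_{\zeta_i}-\sigma_{y_i}|_w<\delta_i,\qquad
|\om_{\zeta_i,\zeta_j}|_w+|\om_{\zeta_j,\zeta_i}|_w<2^{-i-j}\delta_i\quad(j<i).
$$
The diagonal terms of $\om_{\zeta(x)}$ add up to a state within $\delta(x)/2$ of $\sigma_x$, and the other terms contribute less than $\delta(x)/4$.

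Now let $\pi=\pi_\om$, with cyclic vector $\Omega$, and let $a$ be non-zero along the constant family $\om$. By (P) there is a $\sigma$ as above with $\sigma_x(a_x)>0$. For a suitable $\delta$ we get $\om_{\zeta(x)}(a_x)>0$. By Kadison's transitivity $\zeta_i=\pi(b_i)\Omega$ with $b_i\in A$, and we take $b_x=\sum_if_i(x)^{1/2}b_i$.
\end{proof}

Largeness provides a version of Glimm's lemma in which the representation varies as well.

\begin{lem}\label{absorb}
Let $\psi$ be a large family, $\ph$ a family with the same kernels, and $\delta$ a tolerance. There is a continuous map $b:X\to A$ such that $\eta_x=\pi_x(b_x)\Omega_x$ is a unit vector orthogonal to $\Omega_x$ and
$$
|\om_{\eta_x}-\ph_x|_w<\delta(x),\qquad|\om_{\Omega_x,\eta_x}|_w<\delta(x),\qquad x\in X.
$$
\end{lem}
\begin{proof}
Put $\kappa=(\min(\delta,1)/30)^2$. We shall construct a positive element $R_x$ such that any vector on which it is small has nearly the required properties.

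First we find a continuous map $K:X\to A_+$ such that
\begin{equation}\label{K}
\ph_x(K_x)<\kappa(x),\qquad|\sigma-\ph_x|_w<\kappa(x)+\sigma(K_x)\quad\text{for all }\sigma\in S(A).
\end{equation}
These conditions are convex in $K_x$. Fix $y$, let $L$ be the left kernel of $\ph_y$, and let $p$ be strictly positive in $L\cap L^*$. As $\ph_y$ is pure, it is the only state vanishing at $p$. By compactness of $S(A)$, a large multiple $K$ of $p$ satisfies $|\sigma-\ph_y|_w<\kappa(y)/2+\sigma(K)$ for all $\sigma$. This $K$ satisfies (\ref{K}) for all $x$ near $y$, so (P) applies.

Next, fix $y$ again. By Glimm's lemma and Kadison's transitivity there is a $d\in A$ such that the normalization $\zeta(x)$ of $\pi_x(d)\Omega_x$ satisfies
$$
\om_{\zeta(x)}(K_x)<\kappa(x),\qquad\sum_n2^{-n}|\lan\pi_x(w_n)\Omega_x,\zeta(x)\ran|^2<\kappa(x)
$$
at $x=y$, and hence for all $x$ near $y$. Combine these local choices by a partition of unity to get a continuous map $x\mapsto\tau_x=\sum_if_i(x)\om_{\zeta_i(x)}\in S(A)$. Then $\tau_x(K_x)<\kappa(x)$.

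For $g\in A$ put $M(g)=\sum_n2^{-n}w_ngw_n^*$. There is a continuous map $g:X\to A$ with
\begin{equation}\label{g}
0\le g_x\le1,\qquad\psi_x(1-g_x)<\kappa(x),\qquad\tau_x(M(g_x))<\kappa(x).
\end{equation}
Indeed, let $\pi_y(g)$ tend strongly to the projection onto $\C\Omega_y$, with $0\le g\le1$, by Kaplansky's density theorem. Then $\psi_y(g)\to1$, and $\tau_y(M(g))$ tends to
$$
\sum_if_i(y)\sum_n2^{-n}|\lan\pi_y(w_n)\Omega_y,\zeta_i(y)\ran|^2<\kappa(y).
$$
So some $g$ satisfies (\ref{g}) at $y$, hence near $y$, and (P) applies.

Put $R_x=K_x+M(g_x)$ and $a_x=(2\kappa(x)-R_x)_+$. Then $\tau_x(a_x)\ge2\kappa(x)-\tau_x(R_x)>0$. Since $\tau_x$ is a convex combination of vector states of $\pi_x$, the map $a$ is non-zero along $\psi$. Take $b'$ for $a$ as in Property \ref{large}, and let $\xi_x$ be the normalization of $\pi_x(a_x^{1/2}b'_x)\Omega_x$. We now drop the index $x$. The vector $\xi$ lies in the spectral subspace of $\pi(R)$ for $[0,2\kappa]$, so $\om_\xi(R)\le2\kappa$. By (\ref{K}), $|\om_\xi-\ph|_w<3\kappa$. Writing $\Omega=\pi(g)\Omega+\pi(1-g)\Omega$ and using (\ref{g}), we get
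$$
|\lan\pi(w_n)\Omega,\xi\ran|\le\om_\xi(w_ngw_n^*)^{1/2}+\kappa^{1/2}.
$$
Therefore $|\om_{\Omega,\xi}|_w\le\om_\xi(M(g))^{1/2}+\kappa^{1/2}<3\kappa^{1/2}$. Since $w_1=1$, this gives $|\lan\xi,\Omega\ran|<6\kappa^{1/2}$. The normalization $\eta$ of $\xi-\lan\xi,\Omega\ran\Omega$ is thus within $12\kappa^{1/2}$ of $\xi$. It has the required form, and both errors in the statement are less than $27\kappa^{1/2}<\delta$.
\end{proof}

The idea of exchanging two almost orthogonal vectors by an almost central exponential comes from \cite{FKK}. We use it in the following form.

\begin{lem}\label{step}
For every tolerance $\eps$ there is a tolerance $\delta$ with the following property. Let $\psi$ be a large family, $\ph$ a family with the same kernels, and $\delta'$ a tolerance. Then there is a continuous map $h:X\to A_{sa}$ such that
$$
|\psi_x\Ad e^{ih_x}-\ph_x|_w<\delta'(x),\quad x\in X.
$$
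If $|\psi_x-\ph_x|_w<\delta(x)$ for all $x$, we can also arrange that $c(h_x)<\eps(x)$ for all $x$.
\end{lem}
\begin{proof}
Given $\eps_0>0$, take $N$ with $2^{-N}\cdot4<\eps_0/2$, and apply Lemma \ref{unif}(2) to $\{w_1,\dots,w_N\}$ and $\eps_0/2$. Together with Lemma \ref{kap} this gives a $\delta_0>0$ with the following property. If $\xi,\eta$ are orthogonal unit vectors in an irreducible representation $\rho$, with $|\om_\xi-\om_\eta|_w<\delta_0$ and $|\om_{\xi,\eta}|_w<\delta_0$, then there is a $k\in A_{sa}$ with $c(k)<\eps_0$ for which $\|\rho(k)\xi-\eta\|$ and $\|\rho(k)\eta-\xi\|$ are as small as we please. By (P) there is a tolerance $\delta$ such that $\delta(x)$ is such a $\delta_0$ for $\eps_0=\eps(x)/2$.

Suppose that $|\psi_x-\ph_x|_w<\delta(x)$ for all $x$. Take $b$ and $\eta$ from Lemma \ref{absorb} for the tolerance $\min(\delta'/2,\ \delta-|\psi-\ph|_w)$. Put $\kappa=\delta'/20$, and consider the conditions
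$$
c(k)<\eps(x)/2,\qquad\|\pi_x(k)\Omega_x-\eta_x\|<\kappa(x),\qquad\|\pi_x(k)\eta_x-\Omega_x\|<\kappa(x)
$$
on $k\in A_{sa}$. They are convex in $k$, and they can be met at each $x$ by the choice of $\delta$. For fixed $k$ they are open in $x$, because the squares of the two norms are $\psi_x(|k-b_x|^2)$ and $\psi_x(|kb_x-1|^2)$. By (P) they have a continuous solution $x\mapsto k_x$.

The vectors $\xi_\pm=\Omega_x\pm\eta_x$ satisfy $\|\pi_x(k_x)\xi_\pm\mp\xi_\pm\|<2\kappa(x)$. Hence $\|\pi_x(e^{itk_x})\xi_\pm-e^{\pm it}\xi_\pm\|\le2t\kappa(x)$ for $t\geq0$. Put $h_x=-(\pi/2)k_x$. Averaging over the two signs at $t=\pi/2$ gives
$$
\|\pi_x(e^{-ih_x})\Omega_x-i\eta_x\|<4\kappa(x).
$$
So $\psi_x\Ad e^{ih_x}$ is within $8\kappa(x)<\delta'(x)/2$ of $\om_{\eta_x}$, and $c(h_x)<\eps(x)$.

For the first assertion use the tolerance $\delta'/2$ in Lemma \ref{absorb} and omit the condition on $c(k)$. The other two conditions can be met by Kadison's transitivity.
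\end{proof}

\begin{theo}\label{main}
Let $A$ be a separable $C^*$-algebra, and let $\ph$ and $\psi$ be families over $X$ with $\ker\pi_{\ph_x}=\ker\pi_{\psi_x}$ for all $x$. Suppose that $\psi$ is large, for example constant and essential. Then the following conditions are equivalent:
\begin{enumerate}
\item $\ph$ is large.
\item $\ph_x=\psi_x\alpha_x$ for some asymptotically inner map $\alpha:X\to\Aut(A)$.
\item $\ph_x=\psi_x\alpha_x$ for some continuous map $\alpha:X\to\Aut(A)$.
\end{enumerate}
\end{theo}
\begin{proof}
The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) was noted after Property \ref{large}. Assume (1), and fix a complete compatible metric $D$ on the Polish group $\Aut(A)$.

We construct continuous maps $v_n:X\to\U(A)$ and $h_n:X\to A_{sa}$ with $v_0=v_1=1$ and $v_{n+2}=v_ne^{ih_n}$. We write $\sigma^n=\ph\Ad v_n$ for even $n$ and $\sigma^n=\psi\Ad v_n$ for odd $n$. All these families are large and have the same kernels.

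As soon as $v_n$ is defined, for $n\ge1$, choose a tolerance $\eps_n$ such that
\begin{equation}\label{cauchy}
h\in A_{sa},\ c(h)<\eps_n(x)\quad\Longrightarrow\quad D\big(\Ad(v_n(x)e^{ih}),\Ad v_n(x)\big)<2^{-n}.
\end{equation}
This is possible by (P), since multiplication in $\Aut(A)$ is continuous and $\sum_k2^{-k}\|\Ad e^{ih}(w_k)-w_k\|\le c(h)$. Let $\delta_n\le2^{-n}$ be a tolerance given by Lemma \ref{step} for $\eps_n$.

The first assertion of Lemma \ref{step} gives $h_0$ with $|\sigma^2-\sigma^1|_w<\delta_1$. Suppose that $n\ge1$, that $v_0,\dots,v_{n+1}$ are defined, and that $|\sigma^{n+1}-\sigma^n|_w<\delta_n$. Apply the second assertion to move $\sigma^n$ towards $\sigma^{n+1}$, with $\delta'=\delta_{n+1}$. We obtain $h_n$ with
$$
c(h_n)<\eps_n,\qquad|\sigma^{n+2}-\sigma^{n+1}|_w<\delta_{n+1}.
$$
This completes the induction.

For $t\in[k,k+1]$ put
$$
v(x,t)=v_{2k}(x)e^{i(t-k)h_{2k}(x)},\qquad v'(x,t)=v_{2k+1}(x)e^{i(t-k)h_{2k+1}(x)}.
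$$
By (\ref{cauchy}), $\Ad v(x,t)$ and $\Ad v'(x,t)$ converge in $D$ as $t\to\infty$, uniformly in $x$, to automorphisms $\beta_x$ and $\gamma_x$. Both maps therefore extend continuously to $X\times[0,\infty]$. Since $|\sigma^{n+1}-\sigma^n|_w<2^{-n}$, we have $\ph_x\beta_x=\psi_x\gamma_x$. Thus (2) holds with $\alpha_x=\gamma_x\beta_x^{-1}$ and $u=v'v^*$.
\end{proof}

\section{Finite-dimensional parameter spaces}

In this section and the next $A$ need not be unital, and $1$ may denote the unit of $\tilde A$.

\begin{lem}\label{halve}
Let $\psi$ be an essential family, let $a$ be non-zero along $\psi$, and let $d\ge1$. There are continuous maps $a^0,\dots,a^d:X\to A_+$, each non-zero along $\psi$, such that $a^0_x,\dots,a^d_x$ are mutually orthogonal elements of $\ol{a_xAa_x}$ for every $x$.
\end{lem}
\begin{proof}
By iteration it suffices to treat $d=1$. For $b\in A$ let $Q_b(x)$ be the projection onto $\C\pi_x(a_xb)\Omega_x$, defined on the open set where this vector is non-zero. These open sets cover $X$, and the functions $\Tr(Q_b(x)Q_{b'}(x))$ are continuous. A partition of unity gives density operators $D_x=\sum_if_i(x)Q_{b_i}(x)$ on $H_x$.

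Since $\psi$ is essential, $\pi_y(a_y)$ has infinite rank for each $y$. So by Kadison's transitivity there is a $b$ for which $Q_b(y)$ is defined and $Q_b(y)D_y=0$. Then $\Tr(Q_b(x)D_x)<\Tr(D_x^2)$ for $x$ near $y$. A second partition of unity gives density operators $D'_x$ of the same form with $\Tr(D'_xD_x)<\Tr(D_x^2)$. In particular $D'_x\ne D_x$.

The states $\mu_x$ and $\mu'_x$ of $A$ defined by $D_x$ and $D'_x$ are continuous in $x$, and they are distinct because $\pi_x$ is irreducible. By (P) there is a continuous map $k:X\to\tilde A_{sa}$ with $\mu_x(k_x)>0>\mu'_x(k_x)$. The quadratic form of $\pi_x(k_x)$ then takes both signs on the range of $\pi_x(a_x)$. We take for $a^0_x$ and $a^1_x$ the positive and negative parts of $a_xk_xa_x$.
\end{proof}

Suppose that $b_x=\sum_la^l_xb^l_x$ and that $\pi_x(a^l_xb^l_x)\Omega_x\ne0$ for some $l$. By orthogonality $\pi_x(b_x)\Omega_x$ is then a non-zero vector in the closure of the range of $\pi_x(a_x)$, and so
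\begin{equation}\label{glue}
\psi_x(b_x^*a_xb_x)>0.
\end{equation}

The role of finite dimension in the next theorem is similar to its role in \cite{DD} and \cite{PPV}.

\begin{theo}\label{findim}
If $X$ has finite covering dimension, then every essential family over $X$ is large. Hence {\rm(H)} holds over $X$ for every separable $C^*$-algebra.
\end{theo}
\begin{proof}
Let $\dim X\le d$, let $a$ be non-zero along $\psi$, and take $a^0,\dots,a^d$ as in Lemma \ref{halve}. Each point has a neighbourhood on which $\pi_x(a^l_xb^l)\Omega_x\ne0$ for $l=0,\dots,d$, with suitable constants $b^l\in A$. By Ostrand's theorem \cite{Os}, this cover has a locally finite open refinement $(U_i)$ with a colouring $l(i)\in\{0,\dots,d\}$ such that distinct sets of the same colour are disjoint. Choose $b_i\in A$ with $\pi_x(a_x^{l(i)}b_i)\Omega_x\neq0$ on $U_i$, and a partition of unity $(f_i)$ subordinate to $(U_i)$. Then
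$$
b_x=\sum_if_i(x)a_x^{l(i)}b_i
$$
satisfies (\ref{glue}) for all $x$. The last assertion follows from Theorem \ref{main}.
\end{proof}

\section{$\Zs$-stable $C^*$-algebras}

We write $\precsim$ for Cuntz subequivalence and $[a]$ for the Cuntz class of $a$. We use the standard fact that $\|a-b\|<\eps$ implies $(a-\eps)_+\precsim b$ for positive $a,b$. A $C^*$-algebra is \emph{almost unperforated} if $(k+1)[a]\le k[b]$ implies $[a]\le[b]$ for all its positive elements $a,b$ and all $k\geq1$.

\begin{property}\label{au}
For every compact metric space $Y$, the algebra $C(Y,A)$ is almost unperforated.
\end{property}

R\o rdam \cite[Theorem 4.5]{Ror} proved that a $C^*$-algebra which absorbs the Jiang--Su algebra $\Zs$ is almost unperforated. So every $\Zs$-stable $A$ has Property \ref{au}. For such an $A$ all families are essential, because $\Zs$-stability passes to ideals and quotients \cite{TW}. Seth and Vilalta \cite{SV} have recently shown that $C(Y,A)$ is pure whenever $A$ is simple and pure, where pure means that the Cuntz semigroup is almost unperforated and almost divisible. Thus simple pure $C^*$-algebras also have Property \ref{au}.

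The next lemma uses the shifted grids of Kolmogorov and Ostrand.

\begin{lem}\label{grid}
Suppose that $A$ has Property \ref{au}. Let $Y\subset\R^n$ be compact and $g,s\in C(Y,A)_+$. If every point has a closed neighbourhood $W$ in $Y$ such that $(g\oplus g)|W\precsim s|W$ over $C(W,A)$, then $g\precsim s$ in $C(Y,A)$.
\end{lem}
\begin{proof}
Choose $\mu>0$ so small that the intersection of $Y$ with any closed cube of side $\mu$ lies in one of the sets $W$. For $l=0,\dots,2n$ let $O_l$ be the union of the open cubes of the grid $\mu\mathbf{Z}^n+\frac{l\mu}{2n+1}(1,\dots,1)$, and put $h_l(t)=\dist(t,\R^n\setminus O_l)$. On each cube, multiply the elements implementing the given subequivalence by $h_l^{1/2}$. They then vanish on the boundary and fit together over $Y$. This shows that $2[h_lg]\le[s]$.

Each coordinate of a point $t$ lies on at most one of the grids, so $h_l(t)>0$ for at least $n+1$ values of $l$. Let $V$ be a scalar $(2n+1)\times(n+1)$ matrix in which any $n+1$ rows are linearly independent. Then $V^*\operatorname{diag}(h_0,\dots,h_{2n})V$ is invertible in $M_{n+1}(C(Y))$. Multiplying by $g$, we get $(n+1)[g]\le\sum_l[h_lg]$. Hence $(2n+2)[g]\le(2n+1)[s]$, and $g\precsim s$.
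\end{proof}

\begin{theo}\label{zstable}
Let $A$ be a separable $C^*$-algebra with Property \ref{au}, for example a $\Zs$-stable one. Then every essential family is large. Hence {\rm(H)} holds over every separable metrizable space.
\end{theo}
\begin{proof}
Let $\psi$ be essential, let $a$ be non-zero along $\psi$, and take $a^0,a^1$ as in Lemma \ref{halve}. Throughout the proof $l\in\{0,1\}$.

Fix $y\in X$, and choose $\eps>0$ with $\pi_y((a^l_y-2\eps)_+)\ne0$ for both $l$. By Lemma \ref{halve} over a point, the hereditary subalgebra generated by each $(a^l_y-2\eps)_+$ contains two orthogonal positive elements not killed by $\pi_y$. If $p,q\geq0$ are not killed by $\pi_y$, then $\pi_y(pdq)\ne0$ for some $d\in A$, and $(pdq)^*(pdq)$ is Cuntz below both $p$ and $q$. So there is an $r\in A_+$ with $\pi_y(r)\ne0$ which is Cuntz below all four elements. By functional calculus we may assume that $r$ is a contraction and that $\pi_y(r)$ fixes a unit vector. By Kadison's transitivity some unitary conjugate $e$ of $r$ satisfies $\psi_y(e)=1$.

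It follows that there are a locally finite open cover $(U_j)$ of $X$, points $y_j$, numbers $\eps_j>0$ and positive contractions $e_j\in A$ such that
\begin{gather*}
e_j\oplus e_j\precsim(a^l_{y_j}-2\eps_j)_+,\\
\psi_x(1-e_j)<1/64,\qquad\|a^l_x-a^l_{y_j}\|<\eps_j\qquad(x\in\ol{U_j}).
\end{gather*}

We next pass to a finer cover. For $z\in X$ let $I(z)$ be the finite set of all $j$ with $z\in\ol{U_j}$. The excision theorem \cite[2.2]{AAP} gives a net of positive contractions $g\in A$ with $\psi_z(g)=1$ and $\|gdg-\psi_z(d)g^2\|\to0$ for all $d\in A$. So we can choose such a $g_z$ with $\|g_z(1-e_j)g_z\|<1/64$, and hence
$$
\|(1-e_j)g_z\|<1/8,\quad j\in I(z).
$$
Choose $0<\theta_z<\min_{j\in I(z)}\eps_j$. Let $V_z$ be a neighbourhood of $z$ which misses $\ol{U_j}$ for $j\notin I(z)$, and on which $\psi_x(g_z)>3/4$ and $\|a^l_x-a^l_z\|<\theta_z$. Take a partition of unity $(f_k)_{k\geq1}$ with $f_k$ supported in $V_{z_k}$.

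By (P) there is a continuous function $N$ on $X$ with $N(x)\ge k$ whenever $f_k(x)>0$. The open sets $X_n=\{x:|N(x)-n|<1\}$, $n\ge1$, cover $X$, and $X_n\cap X_m=\emptyset$ if $|n-m|\ge2$. Fix $n$, and let $l$ be its parity. Let $Y$ be the set of probability vectors $t\in\R^n$ for which some $j$ belongs to $I(z_k)$ for all $k$ with $t_k>0$. This is a union of closed faces of a simplex, so it is compact. For $x\in X_n$ the vector $t(x)=(f_1(x),\dots,f_n(x))$ lies in $Y$, since any $j$ with $x\in U_j$ will do. Define $g,s\in C(Y,A)_+$ by
$$
g(t)=\sum_kt_kg_{z_k},\qquad s(t)=\Big(\sum_kt_k(a^l_{z_k}-\theta_{z_k})\Big)_+.
$$

Let $t\in Y$, and let $j$ be as in the definition of $Y$. Then $\|(1-e_j)g(t)\|<1/8$, and so
$$
\|g(t)-e_jg(t)e_j\|<1/4,\qquad\|s(t)-a^l_{y_j}\|<2\eps_j.
$$
Thus on a closed neighbourhood $W$ of $t$ the functions $g$ and $s$ are within $1/4$ and $2\eps_j$ of the constants $e_jg(t)e_j$ and $a^l_{y_j}$. With $g'=(g-1/4)_+$ we obtain, over $C(W,A)$,
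$$
g'\oplus g'\precsim e_j\oplus e_j\precsim(a^l_{y_j}-2\eps_j)_+\precsim s.
$$
By Lemma \ref{grid} there is a $v\in C(Y,A)$ with $\|v^*sv-g'\|<1/2$.

For $x\in X_n$ we have $\psi_x(g'(t(x)))>1/2$, and therefore $\psi_x((v^*sv)(t(x)))>0$. Put $b^n_x=(sv)(t(x))$. Since $a^l_x\ge\sum_kf_k(x)(a^l_{z_k}-\theta_{z_k})$, we have
$$
\psi_x((b^n_x)^*a^l_xb^n_x)\ge\psi_x((v^*s^3v)(t(x)))>0.
$$
So $\pi_x(a^l_xb^n_x)\Omega_x\ne0$ on $X_n$.

Finally let $(\chi_n)$ be a partition of unity subordinate to $(X_n)$, and put $b_x=\sum_n\chi_n(x)a_x^{l(n)}b^n_x$, where $l(n)$ is the parity of $n$. At each point there is at most one term of each parity, so (\ref{glue}) holds. The last assertion follows from Theorem \ref{main}.
\end{proof}

\section{The topology of the pure state space}

Let $\om$ be a pure state of a separable $C^*$-algebra $A$ such that $\pi_\om(A)$ contains no non-zero compact operator. Put $J=\ker\pi_\om$ and
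$$
P_J=\{\ph\in P(A):\ker\pi_\ph=J\}.
$$
All families with values in $P_J$ are essential. If $A$ is simple and non-elementary, then $P_J=P(A)$.

We use the following theorem of Toru\'nczyk \cite{Tor}. Let $Z$ be a separable completely metrizable absolute retract, and let $X$ be the disjoint union of a sequence of Hilbert cubes $Q_n$. Then $Z$ is homeomorphic to $\ell^2$ if, for every continuous $f:X\to Z$ and every open cover of $Z$, there is a continuous $g:X\to Z$, close to $f$ with respect to the cover, such that the sets $g(Q_n)$ form a discrete family. The analogue of the next theorem for the extreme boundary of the Poulsen simplex is in \cite{LOS}.

\begin{theo}\label{l2}
The space $P_J$ is homeomorphic to $\ell^2$.
\end{theo}
\begin{proof}
Adjoining a unit and passing to a quotient, we may assume that $A$ is unital and $J=0$. Let $(p_n)$ be dense among the positive elements of norm one. Every non-zero closed ideal contains some $(p_n-1/2)_+$. So a pure state lies in $P_J$ if and only if, for each $n$, it is non-zero on the ideal generated by $(p_n-1/2)_+$. These are open conditions, and $P(A)$ is a $G_\delta$ in $S(A)$. Hence $P_J$ is separable and completely metrizable.

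Apply Lemma \ref{const} to $\pi_\om$ over $S(A)\times(0,1]$, with the map $(\sigma,t)\mapsto\sigma$ and the tolerance $t$. We get a homotopy $\Phi:S(A)\times[0,1]\to S(A)$ with $\Phi(\sigma,0)=\sigma$ and $\Phi(\sigma,t)\in P_J$ for $t>0$. Let $C$ be a non-empty closed subset of a metric space and $f:C\to P_J$ a continuous map. By Dugundji's theorem $f$ has a continuous extension $\bar f$ with values in the convex set $S(A)$. Then $z\mapsto\Phi(\bar f(z),\min(1,\dist(z,C)))$ is an extension with values in $P_J$. Thus $P_J$ is an absolute retract.

Now let $f:X=\bigsqcup_nQ_n\to P_J$ be continuous. Given an open cover of $P_J$, choose a continuous $\eps:P_J\to(0,1)$ such that the $\eps(\ph)$-ball about each $\ph$ lies in a member of the cover. Fix a state $\tau$ which is not pure, and put
$$
\lambda_x=\eps(f_x)/4,\qquad\sigma_x=(1-\lambda_x)f_x+\lambda_x\tau.
$$
Lemma \ref{const} gives $g_x=\om_{\zeta(x)}\in P_J$ with $|g_x-\sigma_x|_w<\min(\eps(f_x)/2,1/n)$ for $x\in Q_n$. Then $|g_x-f_x|_w<\eps(f_x)$. We take the partition of unity in that lemma subordinate to $(Q_n)$. The vectors $\zeta(x)$ over different cubes are then orthogonal, so by irreducibility the compact sets $g(Q_n)$ are disjoint.

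It remains to see that these sets form a locally finite family in $P_J$. If not, there are $x_k\in Q_{n_k}$ with $n_k\to\infty$ and $g_{x_k}\to\ph\in P_J$. Then $\sigma_{x_k}\to\ph$. We may assume that $\lambda_{x_k}\to\lambda$ and $f_{x_k}\to\sigma\in S(A)$, so that $\ph=(1-\lambda)\sigma+\lambda\tau$. As $\ph$ is pure and $\tau$ is not, $\lambda=0$. But then $f_{x_k}\to\ph$, and $\lambda=\eps(\ph)/4>0$, a contradiction.
\end{proof}

\begin{cor}\label{bundle}
Let $G$ be a subgroup of $\Aut(A)$ which contains $\AI(A)$ and preserves $J$, and let $G_\om$ be the stabilizer of $\om$. The orbit map $p:G\to P_J$, $p(\alpha)=\om\alpha$, is a Serre fibration, and the inclusion $G_\om\subset G$ is a weak homotopy equivalence. Moreover the following conditions are equivalent:
\begin{enumerate}
\item The identity map of $P_J$ is a large family.
\item $p$ is a trivial bundle, so that $G$ is homeomorphic to $G_\om\times\ell^2$.
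\item $p$ has a continuous section over some non-empty open set.
\end{enumerate}
They hold if $A$ has Property \ref{au}.
\end{cor}
\begin{proof}
Let $\psi:[0,1]^n\times[0,1]\to P_J$ be continuous, and let $\beta$ be a lift of $\psi_{\,\cdot,0}$. By Theorem \ref{findim}, $\psi$ has a lift $\alpha$. Then $\beta_z\alpha_{z,0}^{-1}\alpha_{z,t}$ is a lift starting at $\beta$. So $p$ is a Serre fibration. Its base is contractible by Theorem \ref{l2}, which gives the weak equivalence.

By Theorem \ref{main}, (1) holds if and only if $p$ has a global continuous section $s$. In that case $(\gamma,\ph)\mapsto\gamma s(\ph)$ is a homeomorphism $G_\om\times P_J\to G$ over $P_J$. Thus (1)$\Leftrightarrow$(2)$\Rightarrow$(3). If (3) holds, transitivity gives a section near every point. Then $p$ is a locally trivial bundle over a contractible metrizable space, so it is trivial. The last assertion is Theorem \ref{zstable}.
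\end{proof}

\section{A simple AH algebra without continuous homogeneity}

The algebra below is of the kind constructed by Villadsen \cite{Vil}. The obstruction is the one which Dixmier and Douady \cite{DD} used to produce non-trivial continuous fields of Hilbert spaces.

\begin{theo}\label{example}
There are an infinite-dimensional simple separable unital AH algebra $A$ and a family over a compact metrizable space which is not large. In particular {\rm(H)} fails for $A$, and for no $\om\in P(A)$ does the orbit map $\Aut(A)\to P(A)$ have a continuous section over a non-empty open set.
\end{theo}
\begin{proof}
Put $X=\prod_{k\ge0}\C P^{2^k}$ and $X_n=\prod_{k<n}\C P^{2^k}$, and let $L_k$ be the tautological line bundle of the $k$th factor. Choose a sequence in $X$ all of whose tails are dense, and let $y_n\in X_n$ be the projection of its $n$th term. Define Hermitian vector bundles $E_n$ of rank $2^n$ over $X_n$ by
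$$
E_0=\C,\qquad E_{n+1}=E_n\oplus\big(E_n(y_n)\otimes L_n\big),
$$
where $E_n(y_n)$ is the fibre at $y_n$ and pull-backs are understood. Let $A_n$ be the $C^*$-algebra of continuous sections of $\operatorname{End}(E_n)$. Let $A$ be the inductive limit under the unital embeddings $a\mapsto a\oplus(a(y_n)\otimes1)$.

If $0\ne a\in A_m$, then for some $n\ge m$ the section $a$ is non-zero at the projection of $y_n$. Its image in $A_{n+1}$ vanishes nowhere, and so generates $A_{n+1}$ as an ideal. Hence $A$ is simple.

We have $E_n=E_0\oplus F_n$ with $F_n\cong\bigoplus_{k<n}L_k^{\oplus2^k}$. The Euler class of $F_n$ is $\prod_{k<n}c_1(L_k)^{2^k}$, which is non-zero in $H^*(X_n;\mathbf{Z})$. So every continuous section of $F_n$ has a zero.

Let $\theta$ be the constant unit section of $E_0\subset E_n$. For $x\in X$ define
$$
\psi_x(a)=\lan a(x)\theta,\theta\ran,\quad a\in A_n,
$$
where $a$ is evaluated at the projection of $x$. These pure states of the $A_n$ are compatible, so they define a pure state $\psi_x$ of $A$, continuous in $x$. Let $q\in A_1$ be the projection onto $F_1$. Its image in $A_n$ has range in $F_n$. Since $A$ is simple, the constant map $q$ is non-zero along $\psi$.

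Suppose that $b:X\to A$ is continuous and $\psi_x(b_x^*qb_x)>0$ for all $x$. Since $X$ is compact, a uniform approximation allows us to assume that $b$ takes values in some $A_n$. Identify $X_n$ with a subset of $X$ by fixing the remaining coordinates. Then $x\mapsto q(x)b_x(x)\theta$ is a continuous section of $F_n$ with squared norm $\psi_x(b_x^*qb_x)>0$. This is impossible, so $\psi$ is not large.

By Theorem \ref{main}, $\psi$ is not of the form $\om\alpha_x$ with $\alpha$ continuous. So the orbit map has no global section, and by Corollary \ref{bundle} it has no local one.
\end{proof}

We do not know whether a non-elementary simple separable nuclear $C^*$-algebra which satisfies (H) over every $X$ must be $\Zs$-stable.

\section{Strong transitivity}

As observed in Section 7 of \cite{FKK}, mutually inequivalent pure states can be moved simultaneously. This remains true with parameters.

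\begin{theo}
Let $A$ be separable, and let $\ph^1,\dots,\ph^m,\psi^1,\dots,\psi^m$ be large families over $X$ with $\ker\pi_{\ph^j_x}=\ker\pi_{\psi^j_x}$ for all $j$ and $x$. Suppose that for each $x$ the states $\ph^1_x,\dots,\ph^m_x$ are mutually inequivalent, and likewise $\psi^1_x,\dots,\psi^m_x$. Then there is an asymptotically inner map $\alpha:X\to\Aut(A)$ with $\ph^j_x=\psi^j_x\alpha_x$ for all $j$ and $x$.
\end{theo}
\begin{proof}
In the proof of Lemma \ref{step}, choose vectors $\eta^j_x$ for each $j$ separately. At each $x$, Lemma \ref{unif}(2) gives operators $T_j$. Their direct sum lies in the weak closure of $(\bigoplus_j\pi_{\psi^j_x})(A)$, since the summands are inequivalent irreducible representations. So Lemma \ref{kap} gives one $k$ which satisfies the convex conditions for all $j$. For the first assertion of Lemma \ref{step}, take for $T_j$ the rank-two operator exchanging the two vectors. Thus Lemma \ref{step} holds for $m$-tuples, with $|\cdot|_w$ replaced by its maximum over $j$. The proof of Theorem \ref{main} then applies unchanged.
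\end{proof}

Finally we record the uniform form of almost central transitivity which underlies Section 2. It is Property 7.1 of \cite{FKK}, and for $m=1$ it is their Property 2.9. In the version proved in \cite{KOS}, one has $B=A$, compact operators are excluded, and $\G$ and $\delta$ depend on the state.

\begin{theo}
Let $A$ be any $C^*$-algebra, $\F\subset A$ a finite set and $\eps>0$. There are a finite set $\G\subset A$ and $\delta>0$ with the following property. Let $B\supset A$ be a $C^*$-algebra and let $\om_1,\dots,\om_m$ be mutually inequivalent pure states of $B$. For each $j$ let $\ph_j$ be a pure state equivalent to $\om_j$ with $|\ph_j(a)-\om_j(a)|<\delta$ for $a\in\G$. Then there is a continuous path $(u_t)_{t\in[0,1]}$ in $\U(B)$ such that $u_0=1$, $\om_j=\ph_j\Ad u_1$ for all $j$, and
$$
\|\Ad u_t(a)-a\|<\eps,\quad a\in\F,\ t\in[0,1].
$$
\end{theo}
\begin{proof}
We may assume that $\F$ lies in the unit ball. Take $\G$ and $\delta$ from Lemma \ref{unif} for $\F$ and $\eps'=\eps/5$. Represent $\ph_j$ and $\om_j$ by unit vectors $\xi_j$ and $\eta_j$ in an irreducible representation $\rho_j$ of $B$, and take $T_j$ as in Lemma \ref{unif}(1). Apply Lemma \ref{kap} to $\bigoplus_jT_j\in(\bigoplus_j\rho_j)(B)''$. Since the exponential is strongly continuous on bounded sets, we get an $h\in B_{sa}$ with
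$$
\|[h,a]\|<\eps'\quad(a\in\F),\qquad\|\rho_j(e^{ih})\xi_j-\eta_j\|<\eps'\quad(1\le j\le m).
$$
A rotation through an angle less than $2\eps'$, in the plane spanned by these two vectors, takes $\rho_j(e^{ih})\xi_j$ to a scalar multiple of $\eta_j$. By Kadison's transitivity there is a $k\in B_{sa}$ with $\|k\|\le2\eps'$ such that $\rho_j(e^{ik}e^{ih})\xi_j\in\C\eta_j$ for all $j$. The path $u_t=e^{-ith}e^{-itk}$ has the required properties.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, Excising states of $C^*$-algebras, Canad. J. Math. 38 (1986), 1239--1260.
\bibitem{Arv} W. Arveson, Notes on extensions of $C^*$-algebras, Duke Math. J. 44 (1977), 329--355.
\bibitem{BHM} A. Beaudry, M. Hermele, J. Moreno, M. Pflaum, M. Qi and D. Spiegel, Homotopical foundations of parametrized quantum spin systems, arXiv:2303.07431.
\bibitem{Br} O. Bratteli, Inductive limits of finite dimensional $C^*$-algebras, Trans. Amer. Math. Soc. 171 (1972), 195--234.
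\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.
\bibitem{DD} J. Dixmier and A. Douady, Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres, Bull. Soc. Math. France 91 (1963), 227--284.
\bibitem{EK} G. A. Elliott and D. Kucerovsky, An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem, Pacific J. Math. 198 (2001), 385--409.
\bibitem{FKK} H. Futamura, N. Kataoka and A. Kishimoto, Homogeneity of the pure state space for separable $C^*$-algebras, Internat. J. Math. 12 (2001), 813--845.
\bibitem{KOS} A. Kishimoto, N. Ozawa and S. Sakai, Homogeneity of the pure state space of a separable $C^*$-algebra, Canad. Math. Bull. 46 (2003), 365--372.
\bibitem{KS} A. Kishimoto and S. Sakai, Homogeneity of the pure state space for the separable nuclear $C^*$-algebras, arXiv:math/0104258.
\bibitem{LOS} J. Lindenstrauss, G. Olsen and Y. Sternfeld, The Poulsen simplex, Ann. Inst. Fourier 28 (1978), 91--114.
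\bibitem{Os} P. A. Ostrand, Covering dimension in general spaces, General Topology Appl. 1 (1971), 209--221.
\bibitem{PPV} M. Pimsner, S. Popa and D. Voiculescu, Homogeneous $C^*$-extensions of $C(X)\otimes K(H)$, I, J. Operator Theory 1 (1979), 55--108.
\bibitem{Pow} R. T. Powers, Representations of uniformly hyperfinite algebras and their associated von Neumann rings, Ann. of Math. 86 (1967), 138--171.
\bibitem{Ror} M. R\o rdam, The stable and the real rank of $\Zs$-absorbing $C^*$-algebras, Internat. J. Math. 15 (2004), 1065--1084.
\bibitem{SV} A. Seth and E. Vilalta, Continuous functions over a pure $C^*$-algebra, arXiv:2602.14809.
\bibitem{SMQ} D. Spiegel, J. Moreno, M. Qi, M. Hermele, A. Beaudry and M. J. Pflaum, Continuous dependence on the initial data in the Kadison transitivity theorem and GNS construction, arXiv:2112.13315.
\bibitem{SP} D. D. Spiegel and M. J. Pflaum, On the weak contractibility of the space of pure states, arXiv:2402.03605.
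\bibitem{TW} A. S. Toms and W. Winter, Strongly self-absorbing $C^*$-algebras, Trans. Amer. Math. Soc. 359 (2007), 3999--4029.
\bibitem{Tor} H. Toru\'nczyk, Characterizing Hilbert space topology, Fund. Math. 111 (1981), 247--262; correction, ibid. 125 (1985), 89--93.
\bibitem{Vil} J. Villadsen, On the stable rank of simple $C^*$-algebras, J. Amer. Math. Soc. 12 (1999), 1091--1102.
\end{thebibliography}

\end{document}
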